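\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\DP}{\mathfrak{DPois}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathsf{m}}

\title{Strictification of pre-Calabi--Yau algebras and homotopy double Poisson gebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

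\begin{document}

\begin{abstract}
We prove that a homotopy double Poisson gebra is quasi-isomorphic to a strict differential graded double Poisson algebra as soon as its homology is degree-wise finite dimensional and bounded on one side. Neither hypothesis can be dropped. We also show that a connective pre-Calabi--Yau algebra of finite type is, up to quasi-isomorphism and adjunction of a unit, the Hamiltonian reduction of a strict double Poisson algebra. These results remove both the curvature and the higher homotopies from the comparison theorem of Leray and Vallette. Along the way, we prove the noncommutative version of Melani's theorem that they proposed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf Derived noncommutative Poisson structures}
A \emph{double Poisson algebra} \cite{VdB} is an associative algebra $A$ with a bracket $A\otimes A\to A\otimes A$ that satisfies noncommutative forms of the Leibniz and Jacobi identities. This notion has three homotopical versions, which we list in increasing generality. A \emph{shifted double Poisson structure} \cite{Yeu,Pri} relaxes only the Jacobi identity. A \emph{homotopy double Poisson gebra} \cite{Ler,LV} relaxes all the relations. It has operations
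\[\m_{\lambda_1,\dots,\lambda_m}\colon A^{\otimes(\lambda_1+\dots+\lambda_m)}\to A^{\otimes m},\qquad \lambda_i\geqslant1 .\]
A \emph{pre-Calabi--Yau algebra} \cite{KTV} also has operations in which some $\lambda_i$ vanish.

The main theorem of J.~Leray and B.~Vallette \cite[Section~2.4]{LV} identifies the Lie algebras that govern \emph{curved} pre-Calabi--Yau algebras and \emph{curved} homotopy double Poisson gebras. The curvature is what permits $\lambda_i=0$ on the second side. So this theorem does not say how far a pre-Calabi--Yau algebra is from an uncurved structure, or from an actual double Poisson algebra. In this direction, the authors propose in \cite[Section~1.5]{LV} a noncommutative analogue of V.~Melani's theorem \cite{Mel}, with the rectification of the product as a first step.

\medskip
\paragraph*{\bf Earlier comparisons}
Double Poisson algebras are pre-Calabi--Yau by \cite{IKV,FH}. For cofibrant or smooth algebras, W.-K.~Yeung \cite{Yeu} and N.~Iyudu and M.~Kontsevich \cite{IK} reduced the higher cyclic complex to a subcomplex of multiderivations. J.~P.~Pridham \cite{Pri} identified pre-Calabi--Yau structures with double Poisson structures on a quotient prestack. A.~Quesney \cite{Que} studied the pre-Calabi--Yau algebras all of whose operations have an input.

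Two further results concern the properads themselves. Leray \cite{Ler} proved that the double Poisson properad is Koszul. S.~Merkulov \cite{Mer} recently proved that the pre-Calabi--Yau properad is quasi-isomorphic to its quotient generated by $\m_2$, $\m_{0,0}$, $\m_{1,0}$ and $\m_{1,1}$. For operads, such statements imply that homotopy algebras can be strictified \cite[Section~11.4]{LoV}. That argument uses free algebras, which do not exist here. To our knowledge, neither a strictification theorem nor a counterexample was known.

\medskip
\paragraph*{\bf Present achievements}
We call two structures \emph{equivalent} when a zig-zag of $\infty$-quasi-isomorphisms joins them.

\begin{thmintro}[Strictification]\label{A}
Let $V$ be a pre-Calabi--Yau algebra whose homology is finite dimensional in each degree.
\begin{enumerate}
\item If $V$ is a homotopy double Poisson gebra and $H(V)$ is bounded above or below, then $V$ is equivalent, as such a gebra, to a dg double Poisson algebra.
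\item If $H(V)$ is non-negatively graded, then $V$ is equivalent to a pre-Calabi--Yau algebra $W$ whose unitalisation $W_+$ is the reduction of a dg double Poisson algebra $W_+*\kk[t]$ with moment map $t$.
\item If $H(V)$ is finite dimensional, then $V$ is equivalent to a pre-Calabi--Yau algebra whose only operations are the differential, $\m_2$, $\m_{0,0}$, $\m_{1,0}$ and $\m_{1,1}$.
\end{enumerate}
\end{thmintro}

Every homotopy Poisson algebra can be strictified, so one might expect Theorem~\ref{A} to hold without any finiteness hypothesis. It does not.

\begin{thmintro}[Sharpness]\label{B}
There are homotopy double Poisson gebras with zero differential of each of the following two kinds:
\begin{enumerate}
\item the underlying algebra is free on three generators of degrees $0,0,1$;
\item the underlying space is finite dimensional in each degree;
\end{enumerate}
that are not equivalent to any pre-Calabi--Yau algebra whose operations have a bounded number of outputs.
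\end{thmintro}

Thus the quasi-isomorphisms of Leray and Merkulov do not yield equivalences between the homotopy categories of gebras. The following uncurved comparisons, however, need no finiteness.

\begin{thmintro}[Corollary~\ref{cor:melani} and Theorem~\ref{thm:ham}]\label{C}
Let $A$ be a cofibrant dg algebra.
\begin{enumerate}
\item The space of homotopy double Poisson structures extending the product of $A$ is weakly equivalent to the space of shifted double Poisson structures on $A$.
\item If $A$ is unital and non-negatively graded, then the gauge classes of pre-Calabi--Yau structures extending its product are in bijection with those of its Hamiltonian thickenings. These are uncurved shifted double Poisson structures on the $t$-adic completion of $A*\kk[t]$, with moment map $t$.
\end{enumerate}
\end{thmintro}

The first statement is the one proposed in \cite{LV}. Its proof is a variant of the argument of \cite{Yeu,IK}. The second one is a noncommutative analogue of the passage from dynamical $r$-matrices to Hamiltonian Poisson structures \cite{EV}.

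\medskip
\paragraph*{\bf Methods}
To prove Theorem~\ref{A}, we place copies of $V$ and $V^*$ along a half-line and push the higher operations to infinity. This is a discrete version of the Poisson sigma model with boundary \cite{CF}. The equation to be solved is of the Hamilton--Jacobi type that appears in Th.~Voronov's work \cite{Vor2}. The difficulty is that a double bracket must take its values in an \emph{algebraic} tensor product. We achieve this by restricting to a class of \emph{admissible} words. The same finiteness of rank is the obstruction behind Theorem~\ref{B}. It is akin to the strength of polynomials \cite{AH} and to the partition rank of tensors \cite{Nas}.

\medskip
\paragraph*{\bf Layout}
Section~1 recalls the necklace calculus. Section~2 rectifies the product, and Section~3 trades the curvature for a moment map. Theorems~\ref{A} and~\ref{B} are proved in Sections~4 and~5.

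\medskip
\paragraph*{\bf Conventions}
We keep the setting of \cite{LV}. The field $\kk$ has characteristic $0$, gradings are homological, double brackets have degree $0$, and signs follow the Koszul rule. Algebras need not be unital, and $A_+\coloneqq\kk\oplus A$ denotes the unitalisation. We regard the differential as the operation $\m_1$.

\section{The necklace calculus}

In this section, we write the objects of \cite{KTV,LV} in coordinates. This will let us replace sign computations by identities in Lie algebras.

\subsection{The higher cyclic complex}
Let $V$ be a graded vector space with a homogeneous basis $(v_\nu)$. We attach to $v_\nu$ an \emph{output letter} $x_\nu$ of degree $|v_\nu|$ and an \emph{input letter} $\xi^\nu$ of degree $-|v_\nu|-1$. We write $v\mapsto x_v$ for the linear extension of $v_\nu\mapsto x_\nu$.

A \emph{necklace} is a word up to cyclic permutation. Its degree is one plus the sum of the degrees of its letters. If it has $m$ outputs, its \emph{slots} are the $m$ strings of inputs, possibly empty, that separate them. A \emph{cochain} is a formal sum of necklaces with at least one output, in which only finitely many terms have any prescribed slots. In other words, it is a cyclically invariant family of maps $F_{\lambda_1,\dots,\lambda_m}$, where the $\lambda_i$ are the lengths of the slots. The cochains form the higher cyclic complex $\hc_V$.

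For a cochain $F$, let $D_F$ be the derivation that kills the inputs and sends $x_\nu$ to the cyclic derivative $\partial F/\partial\xi^\nu$. Then $F\circ G\coloneqq D_F(G)$ glues an input of $F$ to an output of $G$ in all possible ways. The graded commutator of $\circ$ is the necklace Lie bracket. We have $[F,G]=X_F(G)$, where the Hamiltonian derivation $X_F$ agrees with $D_F$ on outputs and sends $\xi^\nu$ to $\pm\partial F/\partial x_\nu$. It satisfies $X_{[F,G]}=[X_F,X_G]$.

A \emph{pre-Calabi--Yau structure} is a cochain $\alpha$ of degree $-1$ with $[\alpha,\alpha]=0$ and $\m_0=0$. The cochains without empty slots form a Lie subalgebra $\DP_V$. By \cite[Sections~2.4 and~3.1]{LV}, the \emph{homotopy double Poisson structures} are the pre-Calabi--Yau structures that lie in $\DP_V$. Those reduced to $\m_1$, $\m_2$ and $\m_{1,1}$ are the dg double Poisson algebras.

\subsection{Polyvector fields}\label{sec:pol}
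Let $A$ be a dg algebra, with differential $d_A$ and product $\mu$ viewed as cochains. We equip $\hc_A$ with the differential $[d_A+\mu,-]$, which preserves the number of outputs. The operator $[\mu,-]$ is the sum over the slots of the Hochschild differentials. The words that begin and end with an output form an algebra $\M_A\supset A$, with product $(ux_a)\cdot(x_bu')=ux_{ab}u'$.

\begin{definition}[Polyvector fields]
Let $\X(A)$ be the space of cochains $F$ such that all the slots of $F$ and of $[\mu,F]$ have length at most one. Let $\Pol(A)\coloneqq\X(A)\cap\DP_A$.
\end{definition}

Gluing preserves the condition on the slots, so both are dg Lie subalgebras. A cochain $F$ with slots of length at most one lies in $\X(A)$ if and only if $a\mapsto D_F(x_a)$ is a derivation $A\to\M_A$. So $\Pol(A)$ is the Lie algebra of cyclic multiderivations of \cite{VdB}, and it commutes with $\mu$. Its Maurer--Cartan elements with at least two outputs are the \emph{shifted double Poisson structures} on $A$.

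On a free algebra with generators $u_i$, an element of $\X$ or $\Pol$ is freely determined by its values on the generators. Spelling out these values identifies polyvector fields with necklaces in the $u_i$ and $\partial/\partial u_i$, and their bracket with the necklace bracket \cite{VdB}.

We apply this to the algebra $\K_V\coloneqq T^c(sV)^*$ of all formal sums of words in the $\xi^\nu$, reading $x_\nu$ as $\pm\partial/\partial\xi^\nu$. Call an operation on $\K_V$ \emph{continuous} if it is the transpose of an operation on $T^c(sV)$. Then $\hc_V$ is the Lie algebra of continuous polyvector fields on $\K_V$. In particular, we get the following.

\begin{lemma}\label{lem:dual}
A pre-Calabi--Yau structure on $V$ with at most two outputs amounts to a continuous dg double Poisson structure on $\K_V$ whose differential has no constant term. If the double bracket has no term $1\otimes1$, then $\m_{0,0}=0$. If neither of its outputs is ever the empty word, then $V$ is a homotopy double Poisson gebra.
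\end{lemma}

\subsection{Infinity-morphisms}
Let $f$ be a cochain of degree $0$ with inputs in $V'$, outputs in $V$, and $f_0=0$. For $F'\in\hc_{V'}$, let $f\rhd F'$ be obtained by gluing a copy of $f$ to \emph{every} output of $F'$. For $F\in\hc_V$, let $F\lhd f$ be obtained by gluing a copy of $f$ to \emph{every} input of $F$. Then $f$ is an \emph{$\infty$-morphism} $(V',\alpha')\rightsquigarrow(V,\alpha)$ when
\begin{equation}\label{eq:mor}
f\rhd\alpha'=\alpha\lhd f .
\end{equation}
For homotopy double Poisson gebras, one requires that $f$ have no empty slot. It is an \emph{$\infty$-quasi-isomorphism} when $f_1$ is a quasi-isomorphism.

We use two facts from \cite{HLV} and \cite[Section~4.2]{LV}, valid for both kinds of structures. Every structure is equivalent to one on its homology with $\m_1=0$. Two equivalent structures are joined by an $\infty$-quasi-isomorphism in each direction.

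In $\hc_{V'\oplus V}$, call \emph{momenta} the output letters of $V'$ and the input letters of $V$. Let $P$ be the projection that kills every necklace containing a momentum. Let $F\mapsto\overline F$ be the Lie automorphism that multiplies the part with $n$ inputs by $(-1)^{n-1}$. The automorphism $e^{\ad f}$ adds to each momentum the corresponding derivative of $f$, with a minus sign for the inputs. Therefore
\begin{equation}\label{eq:exp}
f\rhd F'-F\lhd f=P\,e^{\ad f}\big(F'+\overline F\big).
\end{equation}

\begin{lemma}\label{lem:related}
The pairs $(F',F)$ such that $f\rhd F'=F\lhd f$ form a Lie subalgebra of $\hc_{V'}\times\hc_V$.
\end{lemma}

\begin{proof}
A bracket removes exactly one momentum, so $\ker P$ is a Lie subalgebra. By \eqref{eq:exp}, these pairs form its preimage under a morphism of Lie algebras.
\end{proof}

\section{Rectification of the product}

In this section, we compare homotopy structures with those in which the product and the Leibniz rule are strict. No finiteness hypothesis is needed.

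\subsection{The noncommutative Melani theorem}
Adapting the terminology of \cite{Yeu}, we call a dg algebra $A$ \emph{almost cofibrant} if $\Omega^1\coloneqq\ker(A_+\otimes A_+\to A_+)$ is a homotopically projective $A_+$-bimodule. This holds for cofibrant non-unital dg algebras. If $A$ is unital, then $A_+\cong A\times\kk$, and $\Omega^1$ is the sum of $\ker(A\otimes A\to A)$ and of two direct summands of $A_+\otimes A_+$. So it also holds for cofibrant unital dg algebras and for formally smooth algebras.

\begin{proposition}\label{prop:qi}
If $A$ is almost cofibrant, then the inclusions $\Pol(A)\subset\DP_A$ and $\X(A)\subset\hc_A$ are quasi-isomorphisms for each number of outputs.
\end{proposition}

For the second inclusion and unital algebras, this is due to \cite{Yeu,IK}.

\begin{proof}
Put $R\coloneqq A_+\otimes A_+^{\mathrm{op}}$. Let $N$ be either the bar resolution $\bigoplus_{\lambda\geqslant0}A_+\otimes(sA)^{\otimes\lambda}\otimes A_+$ or its quotient by the summand $\lambda=0$. The part with $m$ outputs of $\hc_A$, respectively of $\DP_A$, is the suspension of
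\[\mathrm{Hom}_{R^{\otimes m}}\big(N^{\otimes m},A^{\otimes m}\big)^{\mathbb Z/m}.\]
Here the $i$th copy of $R$ acts on the two outputs that border the $i$th slot.

Let $N'$ be the quotient of $N$ by the summands $\lambda\geqslant2$ and their boundaries. Replacing $N$ by $N'$ gives $\X(A)$, respectively $\Pol(A)$. The module $N'$ is the cone of $\Omega^1\to R$, respectively $s\Omega^1$. So $N\to N'$ is a quasi-isomorphism between homotopically projective modules, hence a homotopy equivalence. Its $m$th tensor power is then a homotopy equivalence over $R^{\otimes m}$. We conclude by applying $\mathrm{Hom}$ and taking invariants, which is exact.
\end{proof}

For a complete dg Lie algebra $\mathfrak g$, let $\MC_\bullet(\mathfrak g)\coloneqq\MC(\mathfrak g\,\widehat\otimes\,\Omega_\bullet)$. A morphism that is a quasi-isomorphism on every step of the filtration induces a weak equivalence on $\MC_\bullet$ \cite{DR}. A superscript $\geqslant2$ will denote the part with at least two outputs, filtered by the number of outputs.

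\begin{corollary}\label{cor:melani}
Let $A$ be almost cofibrant. Consider the forgetful map from the space of homotopy double Poisson structures on the complex $A$ to the space of $\mathrm A_\infty$-structures. Its homotopy fibre over $\mu$ is weakly equivalent to the space $\MC_\bullet(\Pol^{\geqslant2}(A))$ of shifted double Poisson structures.
\end{corollary}

\begin{proof}
The forgetful map comes from a surjection of dg Lie algebras that are complete with respect to the arity. So it is a Kan fibration \cite{Get}. Its fibre is $\MC_\bullet(\DP_A^{\geqslant2})$, with the tensor product completed also with respect to the number of inputs. This further completion does not change the homotopy type. Indeed, for each number of outputs, the Dupont contraction retracts both versions onto the tensor product with the cochains on the simplices. We conclude by Proposition~\ref{prop:qi} and \cite{DR}.
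\end{proof}

\subsection{The cobar construction}
The product can also be rectified explicitly, and this does not increase the number of outputs.

\begin{proposition}\label{prop:cobar}
Let $(V,\alpha)$ be a pre-Calabi--Yau algebra and let $W\coloneqq\Omega\mathrm BV$ be the bar-cobar construction of its $\mathrm A_\infty$-algebra. There are a pre-Calabi--Yau structure $\mu+\pi$ on $W$, with $\pi\in\X(W)$, and an $\infty$-quasi-isomorphism $V\rightsquigarrow W$ without empty slots. Each of the following properties passes from $\alpha$ to $\pi$: to have at most two outputs, to have no term without inputs, to have no empty slot.
\end{proposition}

\begin{proof}
The algebra $W$ is free on generators $[w]$ dual to the non-empty words $w$ in the $\xi^\nu$. Let $g\coloneqq\sum_w x_{[w]}\,w$ be the universal twisting cochain.

For $G\in\X(W)$, the cochain $G\lhd g$ is obtained by restricting $G$ to the generators and replacing a slot occupied by $[w]$ with the string $w$. So $G\mapsto G\lhd g$ is a bijection from $\X(W)$ onto the cochains with inputs in $V$ and outputs in $W$. Define $\pi\in\X(W)$ by
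\[(\mu+\pi)\lhd g=g\rhd\alpha .\]
The cochain $[\mu+\pi,\mu+\pi]=2[\mu,\pi]+[\pi,\pi]$ lies in $\X(W)$. By Lemma~\ref{lem:related}, its image under the bijection is $g\rhd[\alpha,\alpha]=0$. So it vanishes, and $g$ is an $\infty$-morphism.

The part of $\pi$ with one output is the usual differential of $\Omega\mathrm BV$, and $g_1$ is a quasi-isomorphism \cite[Section~11.4]{LoV}. For $m\geqslant2$, the part of $\pi$ with $m$ outputs comes from the part of $\alpha$ with $m$ outputs. Each of its slots contains a slot of $\alpha$. This gives the last assertion.
\end{proof}

\section{Curvature and moment maps}

In this section, we show that the empty slots of a pre-Calabi--Yau structure can be absorbed by one extra variable.

Let $A$ be a unital dg algebra and let $B\coloneqq A*\kk[t]$, with $|t|=0$. We write $\Pol(\widehat B)$ for the polyvector fields on $B$ with values in the $t$-adic completions of the $B^{\otimes m}$. The \emph{gauge element} $E_B\in\M_B$ is the part of $X_\mu(x_1x_1)$ in which the input lies between the two outputs. Up to a global sign, it is the double derivation $b\mapsto b\otimes1-1\otimes b$.

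\begin{definition}[Hamiltonian thickening]
A \emph{Hamiltonian thickening} of $A$ is an element $\pi=\sum_{n\geqslant1}\pi_n\in\Pol(\widehat B)$ of degree $-1$, where $\pi_n$ has $n$ inputs, such that
\[[\pi,\pi]=0,\qquad D_\pi(x_t)=E_B,\qquad \pi_1|_A\equiv d_A \pmod t .\]
\end{definition}

So $\pi_1$ is a differential with $\widehat B/(t)=A$, and the other terms form an uncurved shifted double Poisson structure. The element $t$ is a moment map for $\pi_2$ in the sense of \cite{VdB}, and the other $\pi_n$ vanish on it.

Let $\Pi$ be the double bracket on $B$ that vanishes on $A\otimes A$ and has moment map $t$. It exists since $B$ is a free product and $t\otimes1-1\otimes t$ is skew-symmetric. Let $\Pol_t\subset\Pol(\widehat B)$ consist of the $F$ with $D_F(x_t)=0$, and extend $d_A$ to an element of $\Pol_t$. Let $\X^+(A)$ and $\hc_A^+$ be the dg Lie subalgebras of cochains all of whose terms have an input.

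\begin{theorem}\label{thm:ham}
The element $d_A+\Pi$ is a Hamiltonian thickening, and there is an isomorphism of dg Lie algebras
\[\psi\colon\big(\Pol_t,[d_A+\Pi,-]\big)\xrightarrow{\ \cong\ }\X^+(A).\]
Hence every Hamiltonian thickening $\Pi+F$ induces a pre-Calabi--Yau structure $\mu+\psi F$ on $A$, called its \emph{reduction}.

If $A$ is almost cofibrant, then reduction is a weak equivalence from the space $\MC_\bullet(\X^{+,\geqslant2}(A))$ of Hamiltonian thickenings to $\MC_\bullet(\hc_A^{+,\geqslant2})$. If $A$ is moreover non-negatively graded, then reduction is a bijection between the gauge classes of Hamiltonian thickenings and those of all pre-Calabi--Yau structures extending $d_A+\mu$.
\end{theorem}

\begin{proof}
Let $\psi$ restrict the inputs from $B$ to $A$ and act on the outputs by
\[x_{a_0ta_1t\cdots ta_k}\longmapsto x_{a_0}x_{a_1}\cdots x_{a_k}.\]
So each $t$ becomes an empty slot, and $\psi\colon\M_B\to\M_A$ is a morphism of algebras. A multiderivation of $B$ that kills $t$ is freely determined by its restriction to $A$. Hence $\psi\colon\Pol_t\to\X^+(A)$ is bijective.

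For $F\in\Pol_t$, the maps $b\mapsto\psi D_F(x_b)$ and $b\mapsto D_{\psi F}\psi(x_b)$ are derivations of $B$ with values in $\M_A$. They agree on $A$ and they both kill $t$. So
\begin{equation}\label{eq:psi1}
\psi(F\circ G)=\psi F\circ\psi G\qquad\text{for }F\in\Pol_t,\ G\in\Pol(\widehat B).
\end{equation}
Let $\varepsilon$ be the sum of the Hochschild differentials of the empty slots. On $\M_A$, it is the derivation that sends $x_1x_1$ to $E_A$ and kills $A$ and the occupied slots. On $\X(A)$, it equals $[\mu,-]$. The derivations $b\mapsto\psi D_\Pi(x_b)$ and $b\mapsto\varepsilon\psi(x_b)$ both kill $A$ and send $t$ to $E_A$. So
\begin{equation}\label{eq:psi2}
\psi(\Pi\circ G)=\varepsilon\psi G\qquad\text{for }G\in\Pol(\widehat B).
\end{equation}

Next, we claim that $X_F(E_B)=0$ for every $F\in\Pol(\widehat B)$. The derivation $X_F$ commutes with $X_\mu$ and kills $x_1$, so it kills $X_\mu(x_1x_1)$. Since inputs and outputs alternate in $F$, it preserves the types of the first and last letters of a word. So it kills the summand $E_B$ separately.

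It follows that $X_{[F,G]}(x_t)=0$ whenever $X_F(x_t)$ and $X_G(x_t)$ belong to $\{0,E_B\}$. Thus $\Pol_t$ contains $[\Pi,\Pi]$, and it is stable under the bracket and under $[\Pi,-]$. Since $\psi\Pi=0$, formulas \eqref{eq:psi1} and \eqref{eq:psi2} give, for $F,G\in\Pol_t$,
\[\psi[F,G]=[\psi F,\psi G],\qquad\psi[\Pi,F]=[\mu,\psi F],\qquad\psi[\Pi,\Pi]=0 .\]
Taking $F=d_A$ gives $[\Pi,d_A]=0$. This proves the first part.

The quotients $\X(A)/\X^+(A)$ and $\hc_A/\hc_A^+$ are the same complex, made of the cochains without inputs. By Proposition~\ref{prop:qi}, the inclusion $\X^+(A)\subset\hc^+_A$ is therefore a quasi-isomorphism for each number of outputs, and \cite{DR} applies. If $A$ is non-negatively graded, the cochains without inputs have degree at least $1$. Then $\hc_A^{+,\geqslant2}$ and $\hc_A^{\geqslant2}$ have the same Maurer--Cartan elements and the same gauge group.
\end{proof}

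\begin{remark}
The bijection fails without the hypothesis on degrees. Indeed, the class of $\m_{0,0}$ in $H(A)^{\otimes2}$ is an invariant, and it vanishes for every reduction. For an ordinary formally smooth algebra, only $\pi_2$ can be non-zero. Its pre-Calabi--Yau structures are then classified by actual double Poisson brackets on $\widehat B$ with moment map $t$, up to gauge.
\end{remark}

\section{Strictification}

In this section, we prove Theorem~\ref{A}. By Proposition~\ref{prop:cobar}, the point is to get rid of the operations with more than two outputs. Throughout, $(V,\alpha)$ is a pre-Calabi--Yau algebra with $\m_1=0$.

\subsection{Level functions}

\begin{definition}[Level function]
Let $c$ be a function with finite fibres from a homogeneous basis of $V$ to $\mathbb Z_{\geqslant0}$. The \emph{slack} of a necklace is
\[s\coloneqq\sum_{\text{inputs }\xi^\nu}c(\nu)+\sum_{\text{outputs }x_\nu}\big(1-c(\nu)\big).\]
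We call $c$ a \emph{level function} if every necklace of $\alpha$ has slack at least $1$.
\end{definition}

\begin{lemma}\label{lem:level}
In each case of Theorem~\ref{A}, the structure transferred to $H(V)$ admits a level function. In cases {\rm(1)} and {\rm(2)}, one can take $c\geqslant1$.
\end{lemma}

\begin{proof}
Consider a necklace of the structure with $n$ inputs and $m$ outputs. The corresponding operation raises the degree by $n-2$.

In case (3), take $c=0$, so that $s=m$. For $c(\nu)=K+|v_\nu|$, we get $s=(K-1)(n-m)+2$. This settles case (2), with $K=1$. In case (1), we have $n\geqslant m$ and $n+m\geqslant3$. If the homology is bounded below, we take the same function with $K$ large. If it is bounded above, we take $c(\nu)=K-|v_\nu|$ with $K$ large, and we get $s=K(n-m)+n+m-2\geqslant1$.
\end{proof}

We fix a level function $c$. We speak of the \emph{double Poisson case} when $c\geqslant1$ and $\alpha$ has no empty slot.

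\begin{theorem}\label{thm:two}
There are a pre-Calabi--Yau algebra $V'$ whose operations have at most two outputs and an $\infty$-quasi-isomorphism $f\colon V'\rightsquigarrow V$. If $c\geqslant1$, then $\m_{0,0}=0$ on $V'$. In the double Poisson case, neither the structure of $V'$ nor $f$ has an empty slot.
\end{theorem}

\subsection{Admissible necklaces}
For each index $\nu$, which we call a \emph{colour}, and each $i\geqslant0$, we introduce four letters. Each has a \emph{source} $\sigma$ and a \emph{target} $\tau$. We omit the colour from the notation and write $c=c(\nu)$.
\[
\begin{array}{c|cccc}
\text{letter}&\xi_i&\dot\xi_i&x_i&\dot x_i\\ \hline
\text{degree}&|\xi^\nu|&|\xi^\nu|+1&|x_\nu|&|x_\nu|+1\\
\sigma&i&i+1&i+c-1&i+c\\
\tau&i+c&i+c&i&i
\end{array}
\]
The first two are \emph{$\xi$-letters} and the last two are \emph{$x$-letters}. The letters $x_0$ are the \emph{boundary letters}, and we identify them with the output letters of $V$. All the others are \emph{bulk letters}. The latter come in conjugate pairs $\{y,\bar y\}$ of the same colour, namely $\{\xi_i,\dot x_i\}$ and $\{x_{i+1},\dot\xi_i\}$. We record three facts:
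\begin{itemize}
\item[(a)] $\sigma(\bar y)=\tau(y)$ and $|y|+|\bar y|=0$;
\item[(b)] all targets, and the sources of all bulk letters, are non-negative;
\item[(c)] the $x$-letter of a conjugate pair has source $i+c(\nu)$, so a bound on this source leaves only finitely many pairs.
\end{itemize}

\begin{definition}[Admissible word]
A word or necklace is \emph{admissible} if $\tau(y)\geqslant\sigma(y')$ whenever a bulk letter $y'$ immediately follows a letter $y$.
\end{definition}

The \emph{pattern} of a word is obtained by forgetting the indices $i$ and the dots. The slack of a necklace is that of its pattern. A necklace with $n$ $\xi$-letters and $m$ $x$-letters has \emph{weight} $n+2m-3$. The weight, $m-1$ and $s-1$ are additive when we glue a $\xi$-letter to an $x$-letter of the same colour. All the terms of $\alpha$ have positive weight.

Let $\Z$ be the space of all formal sums of admissible necklaces with $m\geqslant1$, slack at least $1$, and non-negative weight. In the double Poisson case, we also forbid adjacent $x$-letters. Every such necklace has at least two letters.

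We regard the bulk letters $y$ as the input letters of an auxiliary space, with output letters $\partial_y$. We set
\[\Theta\coloneqq\sum_{\{y,\bar y\}}\partial_y\,\partial_{\bar y},\qquad\{Z,Z'\}\coloneqq[Z,[Z',\Theta]] .\]
The second operation sends necklaces $yu$ and $\bar yv$ to the necklace $\pm uv$. For $Z\in\Z$ of degree $0$, we consider, as in \eqref{eq:exp},
\begin{equation}\label{eq:R}
R(Z)\coloneqq P\,e^{\ad Z}(\Theta+\overline\alpha)=\tfrac12\{Z,Z\}-\alpha\lhd Z .
\end{equation}
The momenta are here the $\partial_y$ and the input letters $\xi^\nu$ of $V$. The term $\alpha\lhd Z$ is obtained by substituting $\partial Z/\partial x_\nu$ for each $\xi^\nu$ in $\alpha$.

\begin{lemma}\label{lem:closed}
The space $\Z$ is stable under $\{-,-\}$ and under $Z\mapsto\alpha\lhd Z$. Each coefficient of the result is a finite sum.
\end{lemma}

\begin{proof}
The conditions on patterns are preserved by gluing. Let $yu$ and $\bar yv$ be admissible necklaces. The last letter of $u$ has target at least $\sigma(y)=\tau(\bar y)$, so the first letter of $v$ may follow it. The other junction is symmetric, so $uv$ is admissible. Given $u$ and $v$, fact (c) leaves finitely many pairs $\{y,\bar y\}$.

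A word $w$ of $\partial Z/\partial x_\nu$ follows a letter of target $0$ in an admissible necklace. By (b), it may therefore follow any letter. So $\alpha\lhd Z$ is admissible. Given $w$, the slack of the necklace $x_\nu w$ is positive for only finitely many $\nu$.
\end{proof}

\subsection{The Hamilton--Jacobi equation}
Consider the element of weight $0$ and degree $0$
\[Z_0\coloneqq\sum_{\nu}\pm\sum_{i\geqslant0}(x_i+x_{i+1})\,\xi_i\ \in\Z ,\]
where the signs are those that make $\sum_\nu\pm x_\nu\xi^\nu$ the identity of $V$. It contains no dotted letter, so $\{Z_0,Z_0\}=0$. The operator $d_0\coloneqq\{Z_0,-\}$ is the derivation that kills the undotted letters and acts by
\[\dot x_i\mapsto\pm(x_i+x_{i+1}),\qquad\dot\xi_i\mapsto\pm(\xi_i+\xi_{i+1}).\]
We write $d_0=d_-+d_+$, where $d_-$ keeps the index $i$ and $d_+$ raises it. The table shows that $d_-$ keeps the target of a letter and lowers its source by one. It also shows that $d_+$ keeps the source and raises the target by one.

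\begin{lemma}\label{lem:acyclic}
The complex $(\Z,d_0)$ is acyclic in each weight.
\end{lemma}

\begin{proof}
The differential preserves patterns, so we may fix one. We may also fix a first letter, since passing to necklaces takes coinvariants under a finite group. The filtration by the sum of the indices $i$ is complete, so it is enough to treat $d_-$.

Fix an undotted word that is admissible as a cyclic word. Dotting a letter $y$ does not change its target. It is allowed exactly when the preceding letter $y^-$ satisfies $\tau(y^-)-\sigma(y)\geqslant1$, whatever the other dots are. So the dotted versions of our word span a tensor product of copies of the complex $\kk\xrightarrow{\cong}\kk$, one for each such $y$. There is at least one factor, because
\[\sum_y\big(\tau(y^-)-\sigma(y)\big)=\sum_y\big(\tau(y)-\sigma(y)\big)=s\geqslant1 .\]
Hence $(\Z,d_-)$ is a product of acyclic complexes.
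\end{proof}

\begin{proposition}\label{prop:HJ}
There is an element $Z\in\Z$ of degree $0$, with weight zero part $Z_0$, such that $R(Z)=0$.
\end{proposition}

\begin{proof}
Let $Z$ be any element of degree $0$ with weight zero part $Z_0$. As in the construction of derived brackets \cite{Vor1}, we expand
\[e^{\ad Z}(\Theta+\overline\alpha)=R(Z)+S_1+S_2+\cdots\]
according to the number of momenta. Since $e^{\ad Z}$ is an automorphism, we get
\begin{equation}\label{eq:bianchi}
2\,[S_1,R(Z)]=P\,e^{\ad Z}[\Theta+\overline\alpha,\Theta+\overline\alpha]=P\,e^{\ad Z}[\overline\alpha,\overline\alpha]=0 .
\end{equation}
The first two equalities are formal for finite sums. They extend to our infinite sums because, as in Lemma~\ref{lem:closed}, each coefficient involves only finitely many terms of $Z$ and $\alpha$.

Since $\alpha$ has positive weight, the operator $[S_1,-]$ equals $\pm d_0$ plus terms that raise the weight. For the same reason, $R(Z)$ has positive weight. Suppose that its lowest term $R_k$ has weight $k\geqslant1$. Then $d_0R_k=0$ by \eqref{eq:bianchi}. By Lemma~\ref{lem:acyclic}, we have $R_k=d_0Y$ for some $Y\in\Z$ of weight $k$ and degree $0$. By \eqref{eq:R}, $R(Z-Y)$ has weight greater than $k$. Starting from $Z_0$, this process converges weight by weight.
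\end{proof}

\subsection{The strict model}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $Z$ as in Proposition~\ref{prop:HJ}. Write $Z=h+f$, where $h$ collects the necklaces without boundary letters. The equation $R(Z)=0$ splits into
\begin{equation}\label{eq:split}
\{h,h\}=0,\qquad\{h,f\}+\tfrac12\{f,f\}=\alpha\lhd f .
\end{equation}
The first equation says that $\Theta+[h,\Theta]=e^{\ad h}\Theta$, which is a Maurer--Cartan element. It consists of two operations on words in the bulk letters. One is a derivation $Q$, which replaces a letter $y$ by the words $v$ such that $\bar yv$ occurs in $h$. The other is the double bracket
\begin{equation}\label{eq:db}
(u_1\,y\,u_2\,,\,v_1\,\bar y\,v_2)\longmapsto\pm\,u_1v_2\otimes v_1u_2 .
\end{equation}

\smallskip\noindent\emph{The algebra.}
Call a word in the bulk letters \emph{grounded} if it is empty, or if it is admissible and its first letter has source $0$. In the double Poisson case, we also require a non-empty grounded word to begin and end with $\xi$-letters and to have no adjacent $x$-letters. By (b), the grounded words form a monoid.

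This monoid is free: we cut a word before each letter of source $0$. In the double Poisson case, the letters of source $0$ are the $\xi_0$, and we cut only before those that follow a $\xi$-letter. So the formal sums of grounded words form an algebra $\K=\K_{V'}$, where $V'$ has one basis element for each indecomposable grounded word.

\smallskip\noindent\emph{The structure.}
If $\bar yv$ is admissible, then by (a) the word $v$ starts with a source at most $\sigma(y)$ and ends with a target at least $\tau(y)$. So $Q$ preserves admissibility and the condition on the first letter. The junctions in \eqref{eq:db} are admissible by the argument of Lemma~\ref{lem:closed}, if we assign the target $0$ to an empty prefix. In the double Poisson case, the $x$-letter of the pair $\{y,\bar y\}$ is surrounded by $\xi$-letters, so the additional requirements are preserved as well. Hence both operations preserve $\K$.

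They are continuous. Indeed, fix a word in the output of $Q$, or a pair of words in the output of \eqref{eq:db}. The source of the $x$-letter that was removed is either $0$ or bounded by the target of a surviving letter. By (c), only finitely many inputs can produce this output. Also, $Q$ has no constant term. By Lemma~\ref{lem:dual}, we get a pre-Calabi--Yau structure $\alpha'$ on $V'$ with at most two outputs.

Suppose that $y$ is the $x$-letter in \eqref{eq:db}. If $c\geqslant1$, its source is positive, so $u_1$ is non-empty and $\m_{0,0}=0$. In the double Poisson case, $u_2$ is non-empty too, so $\alpha'$ has no empty slot.

\smallskip\noindent\emph{The morphism.}
The boundary letters cut each necklace of $f$ into grounded words, which are non-empty in the double Poisson case. Given these words, the positivity of the slack leaves finitely many colours for the boundary letters. So $f$ is a cochain with inputs in $V'$ and outputs in $V$, and $f_0=0$. The cochain $f\rhd\alpha'$ is obtained by applying $Q$ to $f$ and the double bracket to two copies of $f$, with the outputs of $f$ held constant. It does not depend on the choice of generators of $\K$, and it equals $\{h,f\}+\frac12\{f,f\}$. So the second equation of \eqref{eq:split} says that $f$ is an $\infty$-morphism.

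\smallskip\noindent\emph{The quasi-isomorphism.}
Grade $\K$ by giving weight $1$ to the $\xi$-letters and weight $2$ to the $x$-letters. This yields an increasing, exhaustive and bounded below filtration of $V'$. On the associated graded, $Q$ becomes $d_0$ with the boundary letters set to zero. The part of $f$ with one output becomes the morphism of dg algebras
\[\iota\colon(\K_V,0)\to(\K,d_0),\qquad\xi^\nu\mapsto\xi_0 .\]

We claim that $\iota$ is a quasi-isomorphism. Fix a pattern. It carries finitely many grounded words, since their sources are bounded. Filtering by the sum of the sources leaves the differential $d_+$. Every undotted bulk letter other than $\xi_0$ is the image under $d_+$ of a unique dotted letter, which has the same source and a target smaller by one. As in Lemma~\ref{lem:acyclic}, the complex splits into tensor products of copies of $\kk\xrightarrow{\cong}\kk$. There is one summand for each undotted word, and one factor for each letter that can be replaced in this way. The last letter different from $\xi_0$ can always be replaced, by (b), since it is followed by a letter of source $0$ or by nothing. So only the words in the $\xi_0$ survive, which proves the claim.

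The transpose of $\iota$ is thus a quasi-isomorphism between connected weight graded bar constructions. The cobar construction preserves such quasi-isomorphisms, and it recovers $V'$ and $V$ up to quasi-isomorphism. So the associated graded of $f_1$ is a quasi-isomorphism, and hence so is $f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Transfer the structure to the homology. Then apply Lemma~\ref{lem:level}, Theorem~\ref{thm:two} and Proposition~\ref{prop:cobar} in turn. We get an equivalent algebra $W$ with structure $\mu+\pi$, where $\pi\in\X(W)$ has at most two outputs. This proves (3).

In case (1), $\pi$ has no empty slot, so it consists of a differential and a double bracket. All the $\infty$-morphisms used are morphisms of homotopy double Poisson gebras.

In case (2), we have $\m_{0,0}=0$, so $\pi$ extends to an element of $\X^+(W_+)$. By Theorem~\ref{thm:ham}, $\mu+\pi$ is the reduction of a Hamiltonian thickening of $W_+$. This thickening consists of the differential $\psi^{-1}(\m_1+\m_{1,0})$ and of the double bracket $\Pi+\psi^{-1}(\m_{1,1})$. Both are polynomial in $t$, so they make $W_+*\kk[t]$ a dg double Poisson algebra with moment map $t$.
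\end{proof}

\section{Structures that cannot be strictified}

In this section, we prove Theorem~\ref{B}. For a fixed cycle $w$, a strict double bracket sends $w\otimes w$ to a tensor of finite rank. We show that this one rank constrains all the higher operations at once.

\subsection{The examples}\label{sec:ex}
Let $A\coloneqq\kk\langle a,p,q\rangle$, with $|a|=|p|=0$, $|q|=1$ and zero differential. Fix $m\geqslant4$. The component of \eqref{eq:mor} with $m$ slots of length one is a sum over a finite set of gluing diagrams \cite[Section~3.2]{LV}. Let $b_m$ be their number. For $n\geqslant1$, put $J_m\coloneqq\{n+1,\dots,2n\}$ and
\[T_m\coloneqq\operatorname{span}\big\{\,qp^{j_1}q^{m-3}\otimes p^{j_2}\otimes\dots\otimes p^{j_m}\ :\ j_1,\dots,j_m\in J_m\big\}.\]
This space has dimension $n^m$ and lies in degree $m-2$. Let $S_m$ be the span of all the subwords of the words above, including the empty one. Its dimension is at most $6mn$.

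Call an element of $T_m$ \emph{small} if it is a value of a bilinear map
\[S_m^{\otimes i}\times S_m^{\otimes j}\to T_m,\qquad i,j\leqslant m-1,\]
whose structure constants in the monomial bases lie in $\{0,\pm1\}$. There are finitely many such maps. So the sums of $mb_m$ small tensors lie in the images of finitely many polynomial maps, defined on spaces of dimension at most $2mb_m(6mn)^{m-1}$. For $n$ large, this is less than $n^m$. Since $\kk$ is infinite, we can then choose $\Phi_m\in T_m$ that is not such a sum. We make these choices for $m=4,5,\dots$ in turn, so that the sets $J_m$ are disjoint.

Let $\pi_m\in\Pol(A)$ be defined on the generators as follows. The tensor $\pi_m(a,\dots,a)$ is the signed sum of the cyclic rotations of $\Phi_m$, and $\pi_m$ vanishes on all other tuples of generators. Put $\pi\coloneqq\sum_{m\geqslant4}\pi_m$. On generators, the outputs of $\pi$ are words in $p$ and $q$, on which $\pi$ vanishes. So $[\pi,\pi]=0$, and $\alpha\coloneqq\mu+\pi$ is a homotopy double Poisson structure.

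For the second example, take $V\coloneqq\kk a\oplus\bigoplus_{m\geqslant4}S_m$ with zero product and $|a|=0$. Here $S_m\coloneqq U_{m,1}\oplus\dots\oplus U_{m,m}$, and each $U_{m,i}$ has dimension $n$ and lies in a single degree. We choose all these degrees distinct and non-zero, with sum $m-2$ for each $m$. So $V$ is finite dimensional in each degree. We put $T_m\coloneqq U_{m,1}\otimes\dots\otimes U_{m,m}$, and we choose $n$, $\Phi_m$ and $\pi_m$ as before.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{B}]
We treat the first example. Suppose that $A$ is equivalent to a pre-Calabi--Yau algebra $(W,\beta)$ whose operations have at most $M$ outputs. There are then an $\infty$-quasi-isomorphism $f\colon W\rightsquigarrow A$ and a cycle $w$ of degree $0$ with $f_1(w)=a$. Choose $N\geqslant1$ that bounds the ranks of the finitely many tensors $\beta_\lambda(w,\dots,w)$ with all $\lambda_i\leqslant1$. Fix $m\geqslant\max(N,4)$.

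We take the component of $f\rhd\beta=\alpha\lhd f$ with $m$ slots of length one and evaluate it on $w^{\otimes m}$. We then project onto $T_m$ along the other monomials. No two inputs are adjacent in this component. In particular, a copy of $f$ that has a single output, and whose inputs are all external, contributes $f_1(w)=a$.

In a term of $f\rhd\beta$, the operation $\beta_\lambda$ receives only external inputs, so all $\lambda_i\leqslant1$. If it has one output, the term vanishes because $w$ is a cycle. Otherwise, its outputs feed at least two distinct copies of $f$. Expand $\beta_\lambda(w,\dots,w)$ into at most $N$ pure tensors, and separate one copy of $f$ from the others. This writes the term as a sum of at most $N$ small tensors.

In a term of $\alpha\lhd f$, all the outputs of $\alpha$ are external. There are three possibilities.
\begin{itemize}
\item The operation is $\pi_k$ with $k<m$. By the Leibniz rule, each monomial has an output that contains a subword $qp^jq$ with $j\in J_k$. So the projection vanishes.
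\item The operation is $\pi_m$. Every copy of $f$ then has a single output. There is one such term, and its projection is $\pm\Phi_m$.
\item The operation is $\mu$. It multiplies one output from each of two copies of $f$, which have $i$ and $m+1-i$ outputs. If one copy has a single output, then the letter $a$ appears and the projection vanishes. Otherwise, both have at most $m-1$ outputs. Only their components in tensor powers of $S_m$ contribute, so the term is small.
\end{itemize}
Hence $\Phi_m$ is a sum of at most $Nb_m\leqslant mb_m$ small tensors. This contradicts its choice.

The proof for the second example is the same. The terms with $\pi_k$, for $k<m$, now have outputs in $S_k$, which the projection kills, and there is no term with $\mu$.
\end{proof}

\end{document}
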